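\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\zz}{{\BZ/2}}
\newcommand{\yr}{Y(\BR)}
\newcommand{\yc}{Y(\BC)}
\newcommand{\crr}{C(\BR)}
\newcommand{\cc}{C(\BC)}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theo]{Remarks}

\begin{document}

\title[Curves of minimal genus on real Enriques surfaces]
{Loops and algebraic curves of minimal genus\\ on real Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mangolte and van Hamel proved that a system of loops in the real part of a
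real Enriques surface is homologous modulo $2$ to an algebraic curve exactly
when the first Stiefel--Whitney class vanishes on it. We prove that such a
system of $m$ loops is a $\cC^\infty$-limit of real algebraic curves of genus
$m+1$, and is homotopic to a real algebraic curve of genus $m$. Both bounds
are optimal. We give necessary and sufficient conditions in all the remaining
genera, and we determine the minimal genus of every algebraic homology class
on every real Enriques surface.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $Y$ be a nonsingular projective surface over $\BR$. The real parts of the
algebraic curves on $Y$ generate a subgroup $H_1^\alg(\yr,\zz)$ of
$H_1(\yr,\zz)$. For a real Enriques surface, Mangolte and van Hamel
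\cite[Th.~1.1 and 4.4]{MvH} proved that
\begin{equation}\label{eq MvH}
H_1^\alg(\yr,\zz)=\{\gamma\in H_1(\yr,\zz):\langle w_1,\gamma\rangle=0\},
\end{equation}
where $w_1$ is the first Stiefel--Whitney class of $\yr$. Our aim is to
replace the homology classes in this statement by the loops themselves, and
to do so with curves of the smallest possible genus. There are two questions:

-- which systems of loops are limits of real curves of a given genus?

-- which systems of loops are homotopic to real curves of a given genus?

Benoist and Wittenberg \cite[Th.~A]{BW1} extended \eqref{eq MvH} to all
surfaces with $p_g=0$, and Hornbostel \cite{Ho} used it to study the cycle
map with integral coefficients. It is classical that a closed curve in $\yr$
with algebraic class can be approximated by algebraic curves
\cite[\S12.4]{BCR}. These are zero sets of sections of increasingly ample
line bundles, and the construction puts no bound on their genus.

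Approximation with bounded genus is known for rational varieties, by Bochnak
and Kucharz \cite{BK}; see also \cite{KM} and \cite{BW2}. The recent preprint
\cite{Wu} treats all rationally connected varieties. These varieties carry
curves of fixed genus that move in arbitrarily large families, which is not
the case for an Enriques surface. Benoist and Wittenberg suggest in
\cite{BW2} to study approximation on K3-surfaces and Enriques surfaces, and
ask in particular about approximation by rational curves on the former. We
will answer both questions above for all real Enriques surfaces and all
genera.

\subsection{Main results}

Let $Y$ be a real Enriques surface with $\yr\neq\emptyset$. Let
$p\colon X\to\yc$ be the K3-covering and $\Omega$ a nonzero holomorphic
$2$-form on $X$. The complex conjugation lifts to two real structures $X_1$
and $X_2$ on $X$, and $\yr$ is the disjoint union of the two \emph{halves}
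$Y_i=p(X_i(\BR))$. The map $X_i(\BR)\to Y_i$ is the orientation covering; see
\cite[\S4]{MvH}.

Let $C$ be a nonsingular projective geometrically connected curve over $\BR$.
Let $g$ be its genus, and suppose that $\crr$ has $m\geq1$ components. By
Harnack's inequality $g\geq m-1$, and all such pairs $(g,m)$ occur. A smooth
map $f\colon\crr\to\yr$ is a system of $m$ loops, with a class
$[f]\in H_1(\yr,\zz)$. A loop is \emph{two-sided} if $w_1$ vanishes on it, and
\emph{one-sided} otherwise. A \emph{lift} of $f$ is a continuous map
$\tilde f$ from $\crr$ to $X_1(\BR)$ or to $X_2(\BR)$ with $p\circ\tilde f=f$.
Lifts exist exactly when all loops are two-sided and lie in the same half.

We call $f$ \emph{approximable} if there are complex structures $J_n$ on the
surface $\cc$, for which the conjugation is antiholomorphic, and equivariant
$J_n$-holomorphic maps $F_n\colon\cc\to\yc$, such that $J_n$ tends to the given
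structure and $F_n|_{\crr}$ tends to $f$ in the $\cC^\infty$-topology. Thus
$F_n$ is a morphism over $\BR$ from a curve of genus $g$ close to $C$. Its
image may be singular and may have isolated real points.

\begin{theo}\label{theo main}
Let $Y$ be a real Enriques surface and let $f\colon\crr\to\yr$ be a smooth map
with $\langle w_1,[f]\rangle=0$. If $g\geq m+1$, or if one of the loops is
one-sided, then $f$ is approximable.
\end{theo}

\begin{theo}\label{theo homotopy}
Let $Y$ be a real Enriques surface and let $f\colon\crr\to\yr$ be a smooth map
with $\langle w_1,[f]\rangle=0$.
\begin{enumerate}
\item If $g\geq m$, or if $f$ has no lift, then $f$ is homotopic to an
approximable map.
\item If $g=m-1$ and $f$ lifts to $X_i(\BR)$, then $f$ is homotopic to an
approximable map if and only if the class of one of its lifts belongs to
$H_1^\alg(X_i(\BR),\zz)$.
\end{enumerate}
\end{theo}

\noindent
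For example, every two-sided loop is a limit of curves of genus $2$ and is
homotopic to a curve of genus $1$. The bounds $m+1$ and $m$ are optimal for
every $m$; see Proposition~\ref{prop sharp}. The proofs do not use
\eqref{eq MvH}, which is recovered as a consequence.

Returning to homology, let $\gamma\in H_1(\yr,\zz)$ be nonzero on exactly $m$
components of $\yr$. By a \emph{lift} of $\gamma$ we mean a class in
$H_1(X_i(\BR),\zz)$, for $i=1$ or $2$, that maps to $\gamma$ and is nonzero on
exactly $m$ components.

\begin{theo}\label{theo genus}
Let $Y$ be a real Enriques surface. The group $H_1^\alg(\yr,\zz)$ is generated
by curves of geometric genus at most $1$. If $\gamma$ is a class in this group
which is nonzero on exactly $m\geq1$ components, then the least geometric
genus of a geometrically irreducible curve representing $\gamma$ is
\[
\begin{cases}
m&\text{if $\gamma$ has lifts and none of them is algebraic,}\\
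m-1&\text{otherwise.}
\end{cases}
\]
\end{theo}

All three theorems come from one criterion. A smooth equivariant map
$F\colon\cc\to\yc$ induces a double covering $\tilde C\to\cc$ and a map
$\tilde F\colon\tilde C\to X$. Let $\tilde R\subset\tilde C$ be the inverse
image of $\crr$. We call $F$ \emph{balanced} if $\tilde F^*\Omega$ has integral
zero on each component of $\tilde C\setminus\tilde R$. Holomorphic maps are
balanced, since for them $\tilde F^*\Omega=0$. Restrictions of this kind on
areas in real K3-surfaces were studied by Itenberg and Mikhalkin \cite{IM}. We
show that there is no other obstruction.

\begin{theo}\label{theo criterion}
Let $Y$ be a real Enriques surface and let $C$ be of any genus. A smooth map
$f\colon\crr\to\yr$ is approximable if and only if it is a $\cC^\infty$-limit
of restrictions of balanced maps.
\end{theo}

The proof uses an elliptic fibration of $X$, which need not be real.
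Translating a curve along the fibres by a meromorphic form produces essential
singularities. In Section~\ref{sec poles} we replace such a singularity by a
holomorphic disc when its residue is a suitable period of $\Omega$. This leads
in Section~\ref{sec approx} to an equivariant approximation theorem, which we
apply to $Y$ in Sections~\ref{sec enriques} and~\ref{sec genus}.

Several ideas come from earlier work. Translations along the fibres were used
to construct transcendental maps by Buzzard and Lu \cite{BL} and by Alarc\'on
and Forstneri\v c \cite{AF}. Large multiples of multisections underlie the
density theorems for rational curves in \cite{CL} and \cite{Ba}; see also
\cite{BT}. The general plan, grafting many small pieces and then solving a
nonlinear $\bar\partial$-equation, is that of Gournay's Runge theorem
\cite{Go}. There the pieces are freely moving rational curves, which do not
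exist on $X$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elliptic K3-surfaces}\label{sec elliptic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In Sections~\ref{sec elliptic}--\ref{sec approx}, $X$ is a complex projective
K3-surface with an elliptic fibration $\pi\colon X\to B=\BP^1$, not
necessarily with a section. The K3-covering of any Enriques surface is of this
kind. For the standard facts below see \cite[Ch.~V and VIII]{BHPV} and
\cite[Ch.~11]{Hu}.

Fix a holomorphic $2$-form $\Omega\ne0$ and let $\Gamma\subset\BC$ be its group
of periods. Since $X$ is simply connected, a piecewise smooth integral
$1$-cycle $\ell$ bounds a chain $c$. Its \emph{action}
\[
a(\ell)=\int_c\Omega\in\BC/\Gamma
\]
does not depend on $c$. We identify $H_2(X,\BZ)$ with $H^2(X,\BZ)$, and we call
the intersection number of a class with a fibre its \emph{degree}. The class
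of a fibre is primitive, so there are classes of degree $1$. Every fibre has a
component of multiplicity one.

Let $B^*\subset B$ be the set of regular values, and let $k_b$ be the number
of irreducible components of the fibre $X_b$. We choose $\pi$ so that
\begin{equation}\label{eq nonextremal}
\sum_b(k_b-1)\leq17 .
\end{equation}
The sum is at most the Picard number minus $2$, so this is automatic unless
the Picard number is $20$. In that case $X$ has an elliptic fibration with an
infinite group of sections (\cite[proof of Th.~5]{SI}; for the discriminants
$3$ and $4$ see also \cite{Ni}). This fibration satisfies
\eqref{eq nonextremal} by the Shioda--Tate formula.

If $x$ is a local coordinate on $B$, the vector field $v$ defined by
$\Omega(v,\cdot)=\pi^*dx$ is tangent to the fibres, hence complete. We let the
covector $y\,dx$ act on the fibre by the flow of $v$ at time $y$. This defines
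a holomorphic fibrewise action of the canonical bundle $K_B$ on all of $X$.
On a smooth fibre it is the action by translations.

Let $\phi\colon U\to B$ be a holomorphic map from a Riemann surface. A
\emph{section over $\phi$} is a map $s\colon U\to X$ with $\pi\circ s=\phi$. A
section $\eta$ of $\phi^*K_B$ moves $s$ to a new section $\eta\cdot s$. Where
$\phi$ is unramified we regard $\eta$ as a $1$-form on $U$. If $z$ is a
coordinate there and $s$ is holomorphic, then the definition gives
\begin{equation}\label{eq chart}
E_s^*\Omega=dw\wedge dz,\qquad\text{where}\quad E_s(z,w)=(w\,dz)\cdot s(z).
\end{equation}
In particular $(\eta\cdot s)^*\Omega=d\eta$ for every smooth $(1,0)$-form
$\eta$.

Let $\Lambda\subset K_B$ be the sheaf of holomorphic forms that act trivially.
Over $B^*$ it is the local system of period lattices. By Kodaira's description
of the singular fibres, its stalk at a critical value consists of the
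invariants of the local monodromy. This stalk has rank $1$ for the $\nu_1$
fibres of multiplicative type, whose Euler number is $k_b$, and rank $0$ for
the $\nu_2$ fibres of additive type, whose Euler number is $k_b+1$. The Euler
numbers add up to $24$, so
\begin{equation}\label{eq rank}
\operatorname{rank}H^1(B,\Lambda)\geq-\chi(B,\Lambda)=\nu_1+2\nu_2-4
=20-\sum_b(k_b-1)\geq3 .
\end{equation}
The sheaf $\Lambda_\BR=\Lambda\otimes\BR$ is also a subsheaf of $K_B$.

\begin{lem}\label{lem sections}
Let $U$ be a connected noncompact Riemann surface and let $\phi\colon U\to B$
be nonconstant and unramified over $B\setminus B^*$. Put $Z=U\times_BX$.
\begin{enumerate}
\item Every class of degree $1$ in $H^2(Z,\BZ)$ is the class of a holomorphic
section plus a divisor supported in fibres.
\item If $\phi(U)\subset B^*$, then divisors supported in fibres have class
zero, and two holomorphic sections $s,s'$ with the same class satisfy
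$s'=\eta\cdot s$ with $\eta$ holomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
The surface $Z$ is smooth. Let $q\colon Z\to U$ be the projection. As $U$ is
Stein, $H^2(Z,\cO)=H^0(U,R^2q_*\cO)=0$, so the given class is that of a line
bundle. Its direct image is coherent of rank one and therefore has a nonzero
section. The horizontal part of the corresponding divisor has degree one over
$U$, so it is a section.

If all fibres are smooth, a divisor supported in fibres comes from $U$, and
$H^2(U,\BZ)=0$. The bundle $\cO(s'-s)$ has Chern class zero, so it is the
exponential of an element of $H^1(Z,\cO)=H^0(U,R^1q_*\cO)$. Now $R^1q_*\cO$ is
the Lie algebra of the relative Jacobian, that is, of the group of
translations. We have identified this Lie algebra with $\phi^*K_B$.
\end{proof}

\begin{lem}\label{lem disc}
Let $D\subset\BC$ be the closed unit disc. Let $\phi\colon\BP^1\to B$ be
holomorphic and unramified over $B\setminus B^*$, with
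$\phi(\partial D)\subset B^*$. Suppose that $\phi$ maps an open subset of $D$
isomorphically onto the complement in $B$ of a closed disc contained in $B^*$.
Then every holomorphic section over $\phi$ defined near $\partial D$ has the
form $\eta\cdot s$, where $\eta$ is holomorphic near $\partial D$ and the
section $s$ is a holomorphic immersion near $D$.
\end{lem}

\begin{proof}
Let $Z=D\times_BX$. As $Z\to D$ has local sections everywhere, $H_1(Z,\BZ)$ is
generated by the homology of any smooth fibre. By hypothesis there is a smooth
fibre contained in an open subset of $Z$ homotopy equivalent to
$X\setminus X_b$, with $b\in B^*$. The group
$H_1(X\setminus X_b,\BZ)=H^3(X,X_b;\BZ)$ is the cokernel of the degree map, so
it vanishes. Hence $H^3(Z,\partial Z;\BZ)=H_1(Z,\BZ)=0$, and the class of the
given section extends from $\partial Z$ to $Z$.

Now apply Lemma~\ref{lem sections}(1) to a slightly larger open disc and
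Lemma~\ref{lem sections}(2) to an annulus around $\partial D$. The resulting
section $s$ can fail to be an immersion only at the finitely many critical
points of $\phi$, which lie over $B^*$. We correct this by translating $s$ by
a holomorphic section of $\phi^*K_B$ with suitable $1$-jets at these points.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sections with poles}\label{sec poles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Given $b\in B^*$, we will write $x$ for an affine coordinate on $B$ vanishing
at $b$, and $e$ for a holomorphic section of $\pi$ over a round disc
$\Delta\subset B^*$ centred at $x=0$. These choices are arbitrary. Put
\[
\cR=\Bigl\{\frac1{2\pi\ii}\int_u\Omega\ :\ u\in H_2(X,\BZ)
\text{ of degree }1\Bigr\}\setminus\{0\}.
\]

\begin{lem}\label{lem pole}
For $b\in B^*$ and $\mu\in\cR$ there is a holomorphic section $s$ of $\pi$
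over $B\setminus\{b\}$ such that $s(x)=E_e(x,\mu/x+S(x))$ on
$\Delta\setminus\{b\}$, with $S$ holomorphic on $\Delta$.
\end{lem}

\begin{proof}
Let $u$ be a class of degree $1$ with period $2\pi\ii\mu$. Lemma
\ref{lem sections}(1) associates to $u$ a section $s$ over $B\setminus\{b\}$.
Over $\Delta$ a class is determined by its degree, so there $u$ is the class
of $e$. By Lemma~\ref{lem sections}(2), $s=\eta\cdot e$ with $\eta$ holomorphic
on $\Delta\setminus\{b\}$.

Multiply $\eta$ by a function $\chi$ which vanishes near $b$ and equals $1$
outside a smaller disc. This turns $s$ into a smooth section over $B$. Its
class differs from $u$ by components of fibres, because the kernel of
$H^2(X,\BZ)\to H^2(X\setminus X_b,\BZ)$ is generated by the fibre. Therefore
\[
2\pi\ii\mu=\int_\Delta d(\chi\eta)=2\pi\ii\operatorname{Res}_b\eta .
\]
The terms of order at most $-2$ in the Laurent series of $\eta$ add up to a
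holomorphic form on $B\setminus\{b\}$. We translate $s$ by its opposite.
\end{proof}

Next we make these sections very steep, while hardly changing the residue.

\begin{lem}\label{lem steep}
There are a dense open set $B^\circ\subset B^*$ and a sequence of complex
numbers $\epsilon_n\to0$ with the following property. For every
$b\in B^\circ$, $\mu\in\cR$ and nonzero integer $c$, there are holomorphic
sections $s_n$ over $B\setminus\{b\}$ such that
\[
s_n(x)=E_e\bigl(x,\mu_n/x+S_n(x)\bigr)\quad\text{on }\Delta\setminus\{b\},
\qquad\mu_n=\mu+c\epsilon_n .
\]
Here $S_n$ is holomorphic on $\Delta$, the values $S_n(0)$ are bounded,
$\kappa_n=S_n'(0)$ tends to $\infty$, and $S_n/\kappa_n$ converges locally
uniformly on $\Delta$.
\end{lem}

\begin{proof}
By \eqref{eq rank} there are independent classes
$v_1,v_2,v_3\in H^1(B,\Lambda)$. Let $b\in B^*$. Since $K_B(b)$ has no
cohomology, $v_j$ is the coboundary of a unique section $\alpha_j$ of
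$K_B(b)/\Lambda$. Its residue $r_j$ at $b$ is independent of $b$. Indeed, the
difference of the sections for two points lifts to a meromorphic form on $B$,
and the residue theorem applies.

Choose real numbers $t_j$, not all zero, with $\sum t_jr_j=0$. By Dirichlet's
theorem there are integers $d_n\to\infty$ and $a_{nj}$ with
$a_{nj}-d_nt_j\to0$. We put $\epsilon_n=\sum_ja_{nj}r_j$.

The sum $\alpha=\sum t_j\alpha_j$ has no pole, so it is a section of
$K_B/\Lambda_\BR$. Its coboundary is $\sum t_jv_j$. Hence $\alpha$ is nonzero
and does not depend on $b$. It cannot vanish on an open subset of $B^*$: it
would then vanish on $B^*$ by the identity theorem, and on $B$ by the
description of the stalks of $\Lambda$.

At each $b\in B^*$ the section $\alpha$ has a unique local representative
vanishing at $b$. Let $B^\circ$ be the set where this zero is simple. Write a
local representative as $\beta_1\lambda_1+\beta_2\lambda_2$, with
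$\lambda_1,\lambda_2$ a basis of $\Lambda$ and $\beta_1,\beta_2$ real
functions. The representative vanishing at $b$ is
$\sum(\beta_l-\beta_l(b))\lambda_l$, so $b\notin B^\circ$ exactly when
$d\beta_1=d\beta_2=0$ at $b$. Thus $B^\circ$ is open, and it is dense by the
previous paragraph.

Let $b\in B^\circ$. Represent $\alpha_j$ on $\Delta$ by $(r_j/x+T_j)\,dx$ and
put $T=\sum t_jT_j$. Choose sections $L_n\,dx$ of $\Lambda$ over $\Delta$ with
$d_nT(0)-L_n(0)$ bounded. Then $L_n/d_n\to L$, where $L\,dx$ is the section of
$\Lambda_\BR$ with $L(0)=T(0)$. Let $s_n$ be the translate by
$c\sum a_{nj}\alpha_j$ of the section of Lemma~\ref{lem pole}. Then
\[
S_n=S+c\Bigl(\sum_ja_{nj}T_j-L_n\Bigr).
\]
So $S_n(0)$ is bounded, and $S_n/d_n$ tends to $c(T-L)$, which has a simple
zero at $0$.
\end{proof}

The map $(z,w)\mapsto E_e(z,w-\mu/z)$ has an essential singularity along
$z=0$. The next proposition, which is the main step of the paper, approximates
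it by maps without singularities.

\begin{prop}\label{prop cap}
Let $b\in B^\circ$, $\mu\in\cR$, $c\in\BZ\setminus\{0\}$ and $R>0$. There are a
number $r_0>0$ depending only on $\Delta$ and, for large $n$, holomorphic maps
\[
\Phi_n\colon\{|z|<r_0\}\times\{|w|<R\}\to X
\]
with the following property. For every $r\in(0,r_0)$ and all large $n$ we have
$\Phi_n=E_e\circ\Psi_n$ on $\{r\le|z|<r_0\}$, where the holomorphic maps
$\Psi_n$ converge uniformly to $\Psi(z,w)=(z,w-\mu/z)$. Moreover, if $(x,y)$
are the coordinates on $\Delta\times\BC$, then
\begin{equation}\label{eq cap period}
\oint_{|z|=r}\Psi_n^*(y\,dx)=-2\pi\ii(\mu+c\epsilon_n)
\end{equation}
along the graph of any holomorphic function $w=w(z)$ on $\{|z|\le r\}$ with
$|w|<R$.
\end{prop}

\begin{proof}
Rescaling $x,z$ by a constant and $y,w$ by its inverse, we may assume that
$\Delta=\{|x|<4\}$. We then take $r_0=1/2$. We use the notation of
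Lemma~\ref{lem steep} and put $S_\infty=\lim S_n/\kappa_n$, so that
$S_\infty'(0)=1$. For $|w|<R$ and a parameter $t$ with $|t+\mu|\leq|\mu|/2$,
set
\[
\delta=\frac{w-S_n(0)+\mu S_\infty''(0)}{\kappa_n},\qquad
\zeta=\frac t{\kappa_nz},\qquad x=z+\zeta+\delta .
\]
Regard $x$ as a function of $\zeta$. On the annulus $1<|\zeta|<2$ consider
\[
P_n(\zeta)=\frac{\mu_n}x+S_n(x)-S_n(\zeta+\delta).
\]
Since $x-(\zeta+\delta)=t/(\kappa_n\zeta)$, we have
\[
P_n(\zeta)\longrightarrow\frac{\mu+tS_\infty'(\zeta)}\zeta
\]
uniformly in $\zeta$, $t$ and $w$. The coefficient of $\zeta^{-1}$ in $P_n$ is
thus a holomorphic function of $(t,w)$ which tends to $\mu+t$. By Rouch\'e's
theorem it has, for large $n$, a unique zero $t=t_n(w)$. This zero is
holomorphic in $w$ and tends uniformly to $-\mu$. From now on $t=t_n(w)$.

Splitting the Laurent series gives $P_n=k_n-q_n$, where $k_n$ is holomorphic
on $|\zeta|<2$, and $q_n$ is holomorphic on $|\zeta|>1$ with
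$q_n=O(\zeta^{-2})$. Both depend holomorphically on $w$, and $k_n$ converges
locally uniformly to $\mu(1-S_\infty'(\zeta))/\zeta$. For $|z|<1/2$ define
\[
\Phi_n(z,w)=
\begin{cases}
E_e\bigl(x,\,S_n(\zeta+\delta)+k_n(\zeta)\bigr)&\text{if }|\zeta|<2,\\[2pt]
(q_n(\zeta)\,dx)\cdot s_n(x)&\text{if }1<|\zeta|\leq\infty .
\end{cases}
\]
For large $n$ we have $x\in\Delta$ in the first case and $x\neq0$ in the
second. The two formulas agree on the overlap by the definition of $P_n$. The
second one is holomorphic also at $z=0$, where $x=\infty$, because $1/x$ and
$x^2q_n$ are holomorphic there and $dx=-x^2\,d(1/x)$.

Put $\Psi_n=(x,S_n(\zeta+\delta)+k_n(\zeta))$. On $|z|\geq r$ the quantity
$\kappa_n(\zeta+\delta)$ is bounded, so $x\to z$ and
\[
S_n(\zeta+\delta)=S_n(0)+\kappa_n(\zeta+\delta)+o(1)
\longrightarrow-\frac\mu z+w+\mu S_\infty''(0).
\]
As $k_n(\zeta)\to-\mu S_\infty''(0)$ there, we get $\Psi_n\to\Psi$.

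To prove \eqref{eq cap period} for $w=0$, move the contour to
$|\zeta|=3/2$, which is then negatively oriented in $\zeta$. There
$y=\mu_n/x+S_n(x)+q_n(\zeta)$. The form $S_n(x)\,dx$ is exact and
$q_n\,dx=O(\zeta^{-2})\,d\zeta$, so the integral is $-2\pi\ii\mu_n$. For another
graph the integral changes by that of $\Phi_n^*\Omega$ over the cylinder
joining the two contours. This cylinder and the two graphs form a boundary in
the bidisc, and $\Phi_n^*\Omega$ vanishes on the graphs. So the change is zero.
\end{proof}

Finally, poles with residues in $-\cR$ are enough for Runge approximation.

\begin{lem}\label{lem runge}
Let $W\subset\BC$ be the disjoint union of a closed round annulus around the
unit circle and finitely many closed discs surrounded by it. Let $O$ be the
bounded component of $\BC\setminus W$ and let $O'\subset O$ be open and dense.
Let $\psi$ be holomorphic near $W$, with $\oint_{|z|=1}\psi\,dz\in\Gamma$. Then
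$\psi$ is a uniform limit on $W$ of functions
\[
\psi_1(z)=P(z)-\sum_{j=1}^k\frac{\mu_j}{z-z_j},\qquad\text{with}\quad
\oint_{|z|=1}\psi\,dz=-2\pi\ii\sum_j\mu_j ,
\]
where $P$ is a polynomial, $k\geq2$, $\mu_j\in\cR$, and the $z_j$ are distinct
points of $O'$.
\end{lem}

\begin{proof}
First we show that every period is $2\pi\ii$ times a sum of at least two
elements of $\cR$. Adding an ample class to $u\in H_2(X,\BZ)$ does not change
its period, so we may assume that $u$ has degree $d\geq2$. Write
$u=u_1+\dots+u_d$ with all $u_j$ of degree $1$. As $[\Omega]$ is not a multiple
of the fibre class, some class $v$ of degree $0$ has nonzero period. Subtract
$(d-1)nv$ from $u_1$ and add $nv$ to the other $u_j$. For large $n$ all the
periods are then nonzero.

Since poles can be moved slightly, we may allow arbitrary points $z_j\in O$,
with repetitions. By the first paragraph we can subtract from $\psi$ a
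function of the required form and assume that $\oint\psi\,dz=0$. It remains to
show that $\psi$ lies in the uniform closure $\mathcal S$ of the functions
$P-\sum\mu_j/(z-z_j)$ with $k\geq0$ and $\sum\mu_j=0$.

The set $\mathcal S$ is closed under addition. Choose a relation
$\mu_1+\dots+\mu_d=0$ in $\cR$. For $z_0\in O$, $c\in\BC$ and large $n$, the
set $\mathcal S$ contains
\[
\frac{n\mu_1}{z-z_0}-\frac{n\mu_1}{z-z_0+c/(n\mu_1)},
\]
and so it contains the limit $c/(z-z_0)^2$. Hence it contains the closed
complex linear span of the polynomials and the functions $(z-z_0)^{-2}$ with
$z_0\in O$. Differentiating in $z_0$, we see that this span contains
$(z-z_0)^{-l}$ for all $l\geq2$. Now apply Runge's theorem to a primitive of
$\psi$ on a slightly larger set than $W$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivariant approximation}\label{sec approx}
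%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $C$ is a compact connected Riemann surface with complex
structure $J$. A finite group $G$ acts on $C$ and on $X$, each element being
holomorphic on both or antiholomorphic on both. For $h\in G$ the form
$h^*\Omega$ is a constant multiple of $\Omega$ or of $\bar\Omega$.

A real plane tangent to $X$ is a complex line exactly when $\Omega$ vanishes
on it. This gives a short proof of the following form of the semiregularity
principle of Bloch \cite{Bl}, in the manner of McLean \cite{Mc}.

\begin{lem}\label{lem stability}
Let $N$ be an invariant closed disc bundle in a $G$-equivariant plane bundle
$L$ over $C$. Suppose that $N$ has a complex structure for which the zero
section $C\to N$ is holomorphic, and a nowhere vanishing holomorphic $2$-form
$\omega$. Let $T_n\colon N\to X$ be smooth equivariant maps with
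\[
T_n^*\Omega\to\omega\ \text{ in }\cC^\infty,\qquad\int_CT_n^*\Omega=0 .
\]
Then for large $n$ there are equivariant sections $\xi_n\colon C\to N$ and
complex structures $J_n$ on $C$, with $\xi_n\to0$ and $J_n\to J$ in
$\cC^\infty$, such that $T_n\circ\xi_n$ is a $J_n$-holomorphic immersion.
\end{lem}

\begin{proof}
Fix $k\geq1$. Consider the map $(\omega',\xi)\mapsto\xi^*\omega'$, where
$\omega'$ is a closed complex $2$-form of class $\cC^{k+3}$ on $N$ with
$\int_C\omega'=0$, and $\xi$ is a small section of class $\cC^{k+1,1/2}$. It is
continuously differentiable. By Stokes' theorem it takes values in the
$\cC^{k,1/2}$-forms of integral zero on $C$.

The map vanishes at $(\omega,0)$, and its derivative there with respect to
$\xi$ is $\xi\mapsto d(\omega(\xi,\cdot)|_C)$. Contraction with $\omega$
identifies $L$ with the bundle of $(1,0)$-forms on $C$. So the derivative is
the operator $\bar\partial$ of $K_C$, which maps onto the forms of integral
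zero. Take the orthogonal complement of its kernel for a $G$-invariant real
$L^2$-product. By the implicit function theorem, for large $n$ the equation
$\xi^*T_n^*\Omega=0$ has a unique small solution $\xi_n$ in this complement,
and $\xi_n\to0$. The kernel and the set of solutions are $G$-invariant, so
$\xi_n$ is equivariant. By uniqueness, two values of $k$ give the same $\xi_n$
for large $n$.

For large $n$ the form $T_n^*(\Omega\wedge\bar\Omega)$ has no zeros, so $T_n$
is a local diffeomorphism. The complex structure it induces on $N$ has the
kernel of $T_n^*\Omega$ as its space of $(0,1)$-vectors, and therefore tends to
the given structure. The graph of $\xi_n$ is a complex curve for the induced
structure. In particular it is smooth, and it defines $J_n$.
\end{proof}

\begin{theo}\label{theo runge}
Let $D\subset C$ be a smoothly bounded closed disc whose translates $hD$, for
$h\in G$, are pairwise disjoint. Let $M$ be the complement of their interiors.
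Let $f$ be an equivariant holomorphic immersion of a neighbourhood of $M$ into
$X$. Suppose that $f(M)$ is not contained in a fibre of $\pi$ and that
\[
a(f(\partial D))=0 .
\]
Then there are complex structures $J_n\to J$ and equivariant
$J_n$-holomorphic immersions $f_n\colon C\to X$ such that $f_n\to f$ on $M$.
Both limits are in the $\cC^\infty$-topology.
\end{theo}

\begin{proof}
Every construction on or near $D$ will be transported to the translates by
$G$. By a diagonal argument we may replace $(J,f)$ by arbitrarily close pairs.

\emph{Step 1: reduction to a section.} As $M$ is connected,
$\phi_0=\pi\circ f$ is nonconstant near $\partial D$. Shrink $D$ slightly, which
does not change the action. We may then assume that $D=\{|z|\leq1\}$ for a
coordinate $z$ defined near $D$, and that on a closed annulus around
$\partial D$ the map $\phi_0$ is unramified, takes values in $B^*$, and is
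finite in some affine coordinate on $B$.

Approximate $\phi_0$ on this annulus by a rational function $\phi_1$. Choose a
point $z_0$ surrounded by the annulus at which $\phi_1$ has a finite value in
$B^*$, and put $\phi=\phi_1+\varepsilon/(z-z_0)$. As $\varepsilon\to0$ we have
$\phi(z_0+\varepsilon\zeta)\to\phi_1(z_0)+1/\zeta$. So for small $\varepsilon$
an open subset of $D$ is mapped isomorphically onto the complement of a closed
disc contained in $B^*$. Composing $\phi$ with a general automorphism of $B$
close to the identity, we obtain all the hypotheses of Lemma~\ref{lem disc}.

On a fixed smaller annulus we have $\phi=\phi_0\circ\vartheta$, with
$\vartheta$ holomorphic and as close to the identity as we wish. Let
$\vartheta_1=\id+\chi_0(\vartheta-\id)$, where the fixed function $\chi_0$
equals $1$ near $D$ and $0$ near the outer boundary of the annulus. On the
annulus replace $f$ by $f\circ\vartheta_1$ and $J$ by $\vartheta_1^*J$. This
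small change preserves the hypotheses and the holomorphic coordinate $z$ near
$D$, and now $\pi\circ f=\phi$ near $\partial D$.

By Lemma~\ref{lem disc} we have $f=(\psi\,dz)\cdot s$ near $\partial D$, with
$\psi$ holomorphic and $s$ a holomorphic immersion near $D$. Cutting off $\psi$
gives a smooth disc bounded by $f(\partial D)$. By \eqref{eq chart} the
integral of $\Omega$ over it is $\oint_{\partial D}\psi\,dz$, which therefore
lies in $\Gamma$.

\emph{Step 2: the surface $N$.} Let $D'$ be obtained from $D$ by removing small
open discs around the critical points of $\phi$. Near the closures of these
discs put $f=s$ and $\psi=0$. Then $f$ is an equivariant holomorphic immersion
near the complement $M'$ of the interiors of the $hD'$.

Near $\partial D'$ the map
\[
T(z,w)=E_s(z,\psi(z)+w)
\]
is a local biholomorphism with $T(z,0)=f(z)$, and it trivializes the normal
bundle of $f$. Glue this normal bundle to $D'\times\BC$ and its translates. We
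obtain an equivariant plane bundle $L$ over $C$. On a small disc bundle
$N\subset L$, the map $T$ extends over a neighbourhood of $M'$ to an
equivariant local diffeomorphism which equals $f$ on the zero section. To see
this, take the normal exponential map of an invariant metric on $X$ and
interpolate between it and $T$ in exponential coordinates centred at $f(z)$.

Pull back the complex structure of $X$ and the form $\Omega$ by $T$. By
\eqref{eq chart}, near $\partial D'$ we get the standard structure and the form
$dw\wedge dz$. Both therefore extend over $D'$, and likewise over its
translates. So $N$ has a complex structure and a form $\omega$ as in
Lemma~\ref{lem stability}. From now on $N$ is fixed.

By that lemma it suffices to find smooth maps $T'\colon N|_{D'}\to X$, equal to
$T$ near $\partial D'$, such that $T'^*\Omega$ is arbitrarily close to
$dw\wedge dz$ and has integral zero over $D'\times\{0\}$. Indeed, together with
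$T$ they define equivariant maps $T_n$ satisfying its hypotheses, and
$T_n\circ\xi_n=T\circ\xi_n$ tends to $f$ on $M$.

\emph{Step 3: construction of $T'$.} Apply Lemma~\ref{lem runge} to $\psi$. For
$W$ take the union of an annulus around $\partial D$ and closed discs slightly
larger than the removed ones, and take $O'=O\cap\phi^{-1}(B^\circ)$. Fix a
function $\chi$ with support in the interior of $W$ and equal to $1$ near
$\partial D'$. With $\psi_1$ as in the lemma, put
\[
\psi_2=\chi\psi+(1-\chi)\psi_1,\qquad T''(z,w)=E_s(z,\psi_2(z)+w).
\]
This map is defined away from the poles $z_j$, and
\[
T''^*\Omega=dw\wedge dz+(\psi-\psi_1)\,d\chi\wedge dz .
\]
Fix $\psi_1$ so that the second term is as small as required. Since $k\geq2$,
there are nonzero integers $c_1,\dots,c_k$ with sum zero.

Near $z_j$ we use $\phi$ to identify $D'$ with a neighbourhood of
$b=\phi(z_j)\in B^\circ$. We take a coordinate $x$ as in
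Section~\ref{sec poles} and let $e$ be the section $s$. The equation
\[
(\psi_2(z)+w)\,dz=(w'-\mu_j/x)\,dx
\]
defines holomorphic coordinates $(x,w')$ near $\{z_j\}\times\BC$. In these
coordinates $dw\wedge dz=dw'\wedge dx$ and $T''=E_e\circ\Psi$. Apply
Proposition~\ref{prop cap} with $\mu=\mu_j$, $c=c_j$ and $R$ large. Fix a small
$r>0$ and a function $\chi_j$ equal to $1$ near $\{|x|\leq r\}$ with support in
$\{|x|<2r\}$. Define
\[
T'=\begin{cases}
\Phi_n&\text{for }|x|\leq r,\\
E_e\circ\bigl(\chi_j\Psi_n+(1-\chi_j)\Psi\bigr)&\text{for }r\leq|x|\leq2r,
\end{cases}
\]
with the same $n$ at all poles, and $T'=T''$ elsewhere.

As $n\to\infty$, the form $T'^*\Omega$ tends to $dw'\wedge dx$ with all
derivatives on $r\leq|x|\leq2r$. On $|x|\leq r$ it is a holomorphic multiple of
$dw'\wedge dx$, so the same holds there by the maximum principle and Cauchy's
estimates.

It remains to compute the integral over $D'\times\{0\}$. The discs
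$|x|\leq r$ contribute nothing, since $T'$ is holomorphic on them. Outside
these discs $T'$ factors through $E_s$, and $E_s^*\Omega$ is the differential
of the tautological form $w\,dz=y\,dx$. By Stokes' theorem and
\eqref{eq cap period} the integral is
\[
\oint_{\partial D}\psi\,dz+2\pi\ii\sum_j(\mu_j+c_j\epsilon_n)=0 .\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real curves on Enriques surfaces}\label{sec enriques}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to the notation of the introduction. Let $\tau$ be the covering
involution of $X$ and let $\sigma_i$ be the conjugation of $X_i$. Then
$G=\{1,\tau,\sigma_1,\sigma_2\}$ is isomorphic to $(\zz)^2$. We have
$\tau^*\Omega=-\Omega$, and we normalize $\Omega$ so that
$\sigma_1^*\Omega=\bar\Omega$. Let $G$ act on $\BC$ by
\[
\tau t=-t,\qquad\sigma_1t=-\bar t,\qquad\sigma_2t=\bar t .
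\]
The restriction of $\Omega$ to $X_i(\BR)$ has no zeros and takes values in
$(1-\sigma_i)\BC$, which is $\BR$ for $i=1$ and $\ii\BR$ for $i=2$. For a
subgroup $G'\subset G$ put
\[
V(G')=\sum_{h\in G'}(1-h)\BC=\Bigl\{t\in\BC:\sum_{h\in G'}ht=0\Bigr\}.
\]
In the first sum it is enough to let $h$ run over generators of $G'$.

The quotient $Q$ of $\cc$ by the conjugation is a compact connected surface
with boundary $\crr$ and Euler characteristic $1-g$. Cut it into a disc along
$g$ disjoint smooth arcs transverse to the boundary. Let $\Sigma\subset\cc$ be
the connected graph formed by $\crr$ and the inverse images of the arcs.

Let $F\colon\cc\to\yc$ be smooth and equivariant. The group $G$ acts on
$\tilde C$, and $\tilde F$ is equivariant. The inverse image of $\Sigma$ cuts
$\tilde C$ into four open discs, which $G$ permutes simply transitively. Let
$\Pi$ be one of them. Let $G_0$ be the stabilizer of the component of
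$\tilde C\setminus\tilde R$ containing $\Pi$, and let $G_1$ be the stabilizer
of the component of $\tilde C$ containing $\Pi$. Put
\[
I(F)=\int_\Pi\tilde F^*\Omega .
\]
The integral over $h\Pi$, with its complex orientation, is $hI(F)$. Hence $F$
is balanced if and only if $I(F)\in V(G_0)$. Likewise, $\tilde F^*\Omega$ has
integral zero on the components of $\tilde C$ if and only if
$I(F)\in V(G_1)$. By Stokes' theorem, an equivariant homotopy changes $I(F)$ by
an element of $V(G_1)$, and by an element of $V(G_0)$ if it is fixed on $\crr$.

Each side $e$ of $\Pi$ separates $\Pi$ from a translate $h_e\Pi$, possibly
equal to $\Pi$. If $e$ is \emph{real}, that is, contained in $\tilde R$, then
$h_e$ is the involution $\sigma_i$ which fixes it. The $h_e$ generate $G_1$,
and those of the nonreal sides generate $G_0$.

Consider an equivariant homotopy supported near the orbit of an interior point
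of $e$. Let $t$ be the integral of $\Omega$ over the chain swept out by $e$,
suitably oriented. If $e$ is real, then $t\in(1-h_e)\BC$ and $I$ changes by
$t$. Otherwise the two sides $e$ and $h_ee$ of $\Pi$ move, and $I$ changes by
$(1-h_e)t$. All these values occur: insert in $e$ a small contractible loop, in
$X_i(\BR)$ or in $X$ respectively, bounding a disc with integral $t/n$, and run
through it $n$ times. We conclude:
\begin{equation}\label{eq adjust}
\parbox{0.85\textwidth}{$I(F)$ can be changed by any element of $V(G_1)$
through an equivariant homotopy, and by any element of $V(G_0)$ through one
which is fixed on $\crr$.}
\end{equation}

We will use the following form of Mergelyan's theorem \cite[Th.~16]{FFW}. Let
$S$ be a subset of a Riemann surface which is the union of finitely many
disjoint smoothly bounded compact domains and finitely many disjoint smooth
arcs, the arcs meeting the domains only at their endpoints and transversally.
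Then a $\cC^1$-function on $S$ which is holomorphic in the interior is a
$\cC^1$-limit of functions holomorphic near $S$.

\begin{prop}\label{prop balanced}
Let $F\colon\cc\to\yc$ be smooth and equivariant, and let $f=F|_{\crr}$.
\begin{enumerate}
\item If $I(F)\in V(G_0)$, then $f$ is approximable.
\item If $I(F)\in V(G_1)$, then $f$ is homotopic to an approximable map.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq adjust} the second assertion follows from the first. For the
first it suffices to find, for every $k\geq1$, approximable maps arbitrarily
$\cC^k$-close to $f$.

Let $Y^0\subset Y$ be an affine open subset containing $\yr$, embedded as a
closed subvariety of $\mathbb A^d_\BR$. A splitting over $\BR$ of the normal
sequence gives an equivariant holomorphic retraction $\rho$ of a neighbourhood
of $Y^0(\BC)$ onto $Y^0(\BC)$. By general position and \eqref{eq adjust} we may
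assume, without changing $f$, that $F(\Sigma)\subset Y^0(\BC)$ and $I(F)=0$. We
may also assume that $F$ is nonconstant on every edge of $\Sigma$. Indeed, a
constant edge can be made to run back and forth along a short path, and this
small change does not affect $I$.

Let $\cE$ be the real vector space of continuous equivariant maps
$\Sigma\to\BC^d$ which are smooth on $\crr$ and on each nonreal edge. Give it
the sum of the $\cC^k$-norm on $\crr$ and the $W^{1,2}$-norm on the nonreal
edges. For $u\in\cE$ near $u_0=F|_\Sigma$, let $I(u)$ be the value of $I$ after
a short homotopy from $u_0$ to $\rho\circ u$. By Stokes' theorem it is the
integral of $\Omega$ over the chain swept out by $\partial\Pi$. It is a
continuously differentiable function of $u$ with values in $V(G_1)$. Its
derivative at $u_0$ sends a vector field $\xi$ tangent to $\yc$, with lift
$\tilde\xi$, to
\[
\int_{\partial\Pi}\Omega(\tilde\xi,d\tilde F).
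\]
In each edge choose a small closed interval on which $u_0$ is an immersion.
Since $\Omega$ is nondegenerate on $X$ and on $X_i(\BR)$, the fields supported
in the orbit of the interval in $e$ give all of $(1-h_e)\BC$. So there are
fields $\xi_l\in\cE$, supported in these intervals, whose images form a basis
of $V(G_1)$.

By the inverse function theorem, if $u$ and $\xi_l'$ are close to $u_0$ and
$\xi_l$, then
\begin{equation}\label{eq correct}
I\Bigl(u+\sum_lt_l\xi_l'\Bigr)=0
\end{equation}
for some real numbers $t_l$, which tend to $0$ as $u\to u_0$. We use this twice.
First take $\xi_l'=\xi_l$ and a general perturbation $u$ of $u_0$. The
correction is small and takes place where $u_0$ is already an immersion. So we
may assume that $f$ is an immersion, and that the real sides of $\Pi$ are not
mapped into a single fibre of $\pi$. The latter condition holds generically
because $X_i(\BR)$ is totally real.

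Next, the equivariant maps which are holomorphic near $\Sigma$ are dense in
$\cE$. To see this, approximate a given element on $\crr$ by a real analytic
map. This map extends holomorphically to annuli around $\crr$. A change on the
nonreal edges which is small in $W^{1,2}$ makes the given element agree with
this extension near the vertices. Now apply Mergelyan's theorem to the union
of $\Sigma$ and sufficiently thin closed annuli, and average the result with
its conjugate. Cauchy's estimates control the $\cC^k$-norm on $\crr$.

So we can take $u$ and the $\xi_l'$ in \eqref{eq correct} holomorphic. Composing
with $\rho$, we obtain an equivariant holomorphic map $F'$ from a neighbourhood
of $\Sigma$ to $\yc$. It is as close to $f$ on $\crr$ as we wish, and its lift
satisfies $a(\tilde F'(\partial\Pi))=0$. The points where $F'$ is not an
immersion are isolated and not real. We move the arcs slightly to avoid them,
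which does not change the action.

Now Theorem~\ref{theo runge} applies to the component of $\tilde C$ containing
$\Pi$, the group $G_1$, the map $\tilde F'$ and a sufficiently large disc
$D\subset\Pi$. The quotient of this component by $G_1\cap\{1,\tau\}$ is $\cc$.
By equivariance the resulting complex structures and maps descend to $\cc$ and
$\yc$. Hence $F'|_{\crr}$ is approximable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo criterion}]
A map which is holomorphic for some complex structure on $\cc$ is balanced.
Conversely, restrictions of balanced maps are approximable by
Proposition~\ref{prop balanced}, and a limit of approximable maps is
approximable.
\end{proof}

It remains to choose good extensions $F$ of a given $f$. Let $c_1,\dots,c_m$ be
the boundary circles of $Q$. Call a homomorphism $\theta\colon H_1(Q,\zz)\to G$
\emph{adapted to $f$} if
\begin{itemize}
\item $\theta(\ell)\in\{\sigma_1,\sigma_2\}$ exactly when $\ell$ reverses the
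orientation of $Q$;
\item $\theta(c_j)=1$ if $f(c_j)$ is two-sided, and $\theta(c_j)=\tau$ if it is
one-sided.
\end{itemize}
For any extension $F$, the monodromy of the $G$-covering
$\tilde C\setminus\tilde R\to Q\setminus\partial Q$ is adapted to $f$, and its
image is $G_0$. The group $G_1$ is generated by $G_0$ and those $\sigma_i$ for
which $f$ meets $Y_i$.

\begin{lem}\label{lem extension}
Adapted homomorphisms exist if and only if $\langle w_1,[f]\rangle=0$. Each of
them is the monodromy of a smooth equivariant extension $F$ of $f$.
\end{lem}

\begin{proof}
The $c_j$ preserve the orientation of $Q$, and the only relation between them
is $\sum c_j=0$. This gives the first assertion.

Let $\tilde Q\to Q$ be the $G$-covering defined by an adapted $\theta$. If
$f(c_j)\subset Y_i$, the condition on $\theta(c_j)$ gives an equivariant map
$\tilde Q|_{c_j}\to X_i(\BR)$ over $f$. Equivariant maps $\tilde Q\to X$ are
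sections of a bundle over the surface $Q$ with simply connected fibre $X$, so
these maps extend to $\tilde Q$. The quotient $\tilde Q/\tau$ is the orientation
covering of $Q$, which is $\cc$ cut along $\crr$. The induced map
$\tilde Q/\tau\to\yc$ equals $f$ on both sides of the cut. It thus defines an
equivariant extension of $f$, which we smooth equivariantly relative to $\crr$.
\end{proof}

In particular $w_1$ vanishes on the real part of every algebraic curve, which
is one inclusion in \eqref{eq MvH}. The other follows from
Theorem~\ref{theo main}.

\begin{proof}[Proof of Theorem~\ref{theo main}]
If $\tau\in G_0$, then $V(G_0)=\BC$. So by Proposition~\ref{prop balanced} and
Lemma~\ref{lem extension} it suffices to find an adapted $\theta$ whose image
contains $\tau$. If a loop is one-sided, any adapted $\theta$ will do.

The space $H_1(Q,\zz)$ has dimension $g$, and the $c_j$ span a subspace of
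dimension $m-1$. If $g\geq m+1$, there is therefore an orientation preserving
class $\ell$ outside this subspace, and we can prescribe $\theta(\ell)=\tau$.
\end{proof}

For the case $g=m-1$ we need to relate algebraic classes to actions. We call
an element of $\BC/\Gamma$ \emph{real} if it has a real representative.

\begin{lem}\label{lem real action}
Suppose that $X_1(\BR)\neq\emptyset$, and let $\ell$ be an integral $1$-cycle
in $X$. Then $a(\ell)$ is real in each of the following cases:
\begin{enumerate}
\item $\ell=e+\sigma_1e$ for a $1$-chain $e$;
\item $\ell$ lies in $X_1(\BR)$ and its class modulo $2$ is algebraic.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case $\partial e$ is anti-invariant, so
$\partial e=q-\sigma_1q$ for a $0$-chain $q$. Adding a multiple of a real point
to $q$, we may assume that $q=\partial l$. The cycle $e-l+\sigma_1l$ bounds a
chain $c$. Then $\ell=\partial(c+\sigma_1c)$, and $\Omega$ has real integral
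over $c+\sigma_1c$.

In the second case the class of $\ell$ is the image of $[Z(\BR)]$ under a
morphism $Z\to X_1$, where $Z$ is a nonsingular projective real curve, possibly
disconnected. Triangulate $Z(\BC)$ by lifting a triangulation of its quotient.
Choose one triangle in each conjugate pair, with its complex orientation, and
let $c$ be the image in $X$ of their sum. Then $c-\sigma_1c$ is a cycle. So
$\partial c=r+e+\sigma_1e$ for some chain $e$, where the chain $r$ lies in
$X_1(\BR)$ and is congruent modulo $2$ to the image of $Z(\BR)$.

By hypothesis $\ell-r=\partial c'+2e'$ with chains $c',e'$ in $X_1(\BR)$. Hence
\[
\ell=\partial(c+c')+(e'-e)+\sigma_1(e'-e).
\]
The integral of $\Omega$ is zero over $c$ and real over $c'$, so the first
case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo homotopy}]
For (1) it suffices, by Proposition~\ref{prop balanced}, to find an extension
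with $\tau\in G_1$. If $f$ has no lift, then it has a one-sided loop or meets
both halves, and every extension will do. Suppose that $f$ lifts, say to
$X_1(\BR)$. The case $g\geq m+1$ is covered by Theorem~\ref{theo main}. If
$g=m$, then $Q$ is a projective plane with $m$ holes. We choose $\theta$ with
value $\sigma_2$ on an orientation reversing class, and then $G_1=G$.

For (2) we may assume that $i=1$. The surface $Q$ is a sphere with $m$ holes,
so the only adapted homomorphism is trivial. Suppose that $f$ is homotopic to
an approximable map. Then it is homotopic to the restriction of an equivariant
map $F$ which is holomorphic for some complex structure. For this $F$ we have
$G_1=\{1,\sigma_1\}$, so $\tilde C$ consists of two $\sigma_1$-invariant copies
of the curve. Hence $F$ lifts to a morphism to $X_1$ over $\BR$. Lifting the
homotopy, we find a lift of $f$ with algebraic class.

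Conversely, let $\tilde f$ be a lift with algebraic class. Identify $Q$ with
the closure of a component of $\cc\setminus\crr$, and extend $\tilde f$ to a
map $Q\to X$. By Lemma~\ref{lem real action} the integral of $\Omega$ over $Q$
is real modulo $\Gamma$. Since $\pi_2(X)=H_2(X,\BZ)$, we can make it real by
adding a sphere. Extend the map to $\cc$ by $\sigma_1$, smooth it, and project
it to $\yc$. The result is an extension $F$ of $f$ with
$I(F)\in\BR=V(G_1)$, and Proposition~\ref{prop balanced} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The minimal genus}\label{sec genus}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $F\colon C\to Y$ be a morphism over $\BR$ with $F_*[\crr]\neq0$, and let
$Z$ be its image. Then $F_*[\crr]=\deg(C/Z)\,[Z(\BR)]$, so the degree is odd.
Thus $Z$ is a geometrically irreducible curve of geometric genus at most $g$
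which represents $F_*[\crr]$.

\begin{proof}[Proof of Theorem~\ref{theo genus}]
The kernel of $w_1$ is generated by two-sided loops and by pairs of one-sided
loops. Theorem~\ref{theo homotopy}(1) applies to both with $g=1$. This proves
the first assertion.

Represent $\gamma$ by a system $f$ of $m$ loops, one in each component on which
$\gamma$ is nonzero. The normalization of a curve representing $\gamma$ has at
least $m$ real components, hence genus at least $m-1$. By
Theorem~\ref{theo homotopy}(1) the least genus is at most $m$.

For any choice of $f$, the class $\gamma$ has a lift exactly when $f$ has one,
and the class of a lift of $f$ is a lift of $\gamma$. If $\gamma$ has no lift,
the least genus is $m-1$ by Theorem~\ref{theo homotopy}(1). If it has an
algebraic lift, we represent that lift by $m$ loops, take their projection for
$f$, and apply Theorem~\ref{theo homotopy}(2).

Finally, suppose that $\gamma$ has a lift and is represented by a curve of
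geometric genus $m-1$. The real part of the normalization has exactly $m$
components, so it can serve as $f$. By Theorem~\ref{theo homotopy}(2), some
lift of $\gamma$ is algebraic.
\end{proof}

\begin{prop}\label{prop sharp}
There is a real Enriques surface $Y$ which carries, for every $m\geq1$, a
system $f$ of $m$ two-sided loops with the following properties. It is not
homotopic to the real part of a morphism from a curve of genus $m-1$, and it is
not a $\cC^1$-limit of real parts of morphisms from curves of genus $m$.
\end{prop}

\begin{proof}
Let $X$ be the Kummer surface of $(\BC/\BZ[\ii])^2$, with $\sigma_1$ induced by
complex conjugation and $\Omega$ by $dz_1\wedge dz_2$. Let $\tau$ be Lieberman's
involution, induced by $(z_1,z_2)\mapsto(-z_1+\frac12,z_2+\frac12)$. It has no
fixed points and commutes with $\sigma_1$, so $Y=X/\tau$ is a real Enriques
surface. As $X$ is doubly covered by a blow-up of the torus, we have
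$\Gamma\subset\frac12\BZ[\ii]$.

Consider the square $\{(s,\ii t):0\leq s,t\leq\frac12\}$. Its corners are
$2$-torsion points, and its sides give four arcs in $X_1(\BR)$. Join these
along the real circles of the four exceptional curves. We get a loop $\ell$ in
$X_1(\BR)$. Since $\Omega$ vanishes on the exceptional curves,
$a(\ell)=\ii/4$. After a homotopy in $X_1(\BR)$ we may assume that $\ell$ is
smooth and that $a(\ell)=\frac18+\frac\ii4$. Let $f$ consist of $p\circ\ell$
and $m-1$ constant loops in $Y_1$.

Let $F$ be a morphism whose real part is homotopic to $f$. Lift its $m$ loops
to $X_1(\BR)$, orient them in any way, and let $a$ be the total action. Then
\[
\operatorname{Im}a\in\tfrac14+\tfrac12\BZ,
\]
so $a$ is not real. If $F|_{\crr}$ is $\cC^1$-close to $f$, then moreover
$\operatorname{Re}a\notin\frac14\BZ$.

If $g=m-1$, then $Q$ lifts to $\tilde C$. As $\tilde F^*\Omega=0$, we get $a=0$
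for some choice of lifts and orientations, a contradiction.

If $g=m$, cut $Q$ along a one-sided simple closed curve. The result is a sphere
with $m+1$ holes, which lifts to $\tilde C$. Its new boundary circle maps to a
cycle $e+\sigma_ie$ in $X$, so $a=\pm a(e+\sigma_ie)$ for some choice of lifts
and orientations. Lemma~\ref{lem real action} excludes $i=1$. For $i=2$ the
cycle is $\sigma_2$-invariant, so $a+\bar a\in\Gamma$ and
$\operatorname{Re}a\in\frac14\BZ$. Hence $F|_{\crr}$ is not close to $f$.
\end{proof}

\begin{remarks}
(1) In general rational curves do not generate $H_1^\alg(\yr,\zz)$. Suppose
that $X$ has Picard number $10$, as it does for a very general $Y$. Then every
line bundle on $X$ comes from $Y_\BC$. So the direct image of a divisor on
$X_i$ has a class $2\mathcal L$, with $\mathcal L\in\operatorname{Pic}Y_\BC$,
that is invariant under conjugation. This class equals
$\mathcal L+\bar{\mathcal L}$ or $\mathcal L+\bar{\mathcal L}+K_Y$. Hence a
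nonzero class $\gamma$ with an algebraic lift is Poincar\'e dual to $w_1$. By
Theorem~\ref{theo genus}, no other nonzero class is represented by a rational
curve. Compare the $2$-divisibility of rational curves in \cite{GK}.

(2) Proposition~\ref{prop balanced} holds, with the same proof, for a real
projective K3-surface whose complexification is elliptic; one takes
$G=\{1,\sigma_1\}$ and $\tilde C=\cc$. For $C=\BP^1$ it shows that a loop is a
limit of real rational curves if and only if it is a limit of loops of action
zero. If the complex Picard number is $20$, as for the Fermat quartic, then
$\Gamma$ is a lattice, and the boundary of a small disc is not such a limit. So
the question on rational curves in \cite{BW2} has a negative answer in general.
Our method does not apply to K3-surfaces without an elliptic fibration.
\end{remarks}

\begin{thebibliography}{BHPV}

\bibitem[AF]{AF} A.~Alarc\'on and F.~Forstneri\v c, \emph{Oka-1 manifolds},
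arXiv:2303.15855.

\bibitem[Ba]{Ba} J.~Baltes, \emph{Singular rational curves on elliptic K3
surfaces}, arXiv:2111.07808.

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BW1]{BW1} O.~Benoist and O.~Wittenberg, \emph{On the integral Hodge
conjecture for real varieties, I}, Invent. Math. \textbf{222} (2020), 1--77.

\bibitem[BW2]{BW2} O.~Benoist and O.~Wittenberg, \emph{The tight approximation
property}, J. reine angew. Math. \textbf{776} (2021), 151--200.

\bibitem[Bl]{Bl} S.~Bloch, \emph{Semi-regularity and de Rham cohomology},
Invent. Math. \textbf{17} (1972), 51--66.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic
geometry}, Springer, 1998.

\bibitem[BK]{BK} J.~Bochnak and W.~Kucharz, \emph{The Weierstrass approximation
theorem for maps between real algebraic varieties}, Math. Ann. \textbf{314}
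(1999), 601--612.

\bibitem[BT]{BT} F.~Bogomolov and Yu.~Tschinkel, \emph{Density of rational
points on elliptic K3 surfaces}, Asian J. Math. \textbf{4} (2000), 351--368.

\bibitem[BL]{BL} G.~Buzzard and S.~Lu, \emph{Algebraic surfaces holomorphically
dominable by $\BC^2$}, Invent. Math. \textbf{139} (2000), 617--659.

\bibitem[CL]{CL} X.~Chen and J.~D.~Lewis, \emph{Density of rational curves on
K3 surfaces}, Math. Ann. \textbf{356} (2013), 331--354.

\bibitem[FFW]{FFW} J.~E.~Forn\ae ss, F.~Forstneri\v c and E.~F.~Wold,
\emph{Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil,
and Mergelyan}, Advancements in complex analysis, Springer, 2020, 133--192.

\bibitem[GK]{GK} C.~Galati and A.~L.~Knutsen, \emph{Rational curves and
Seshadri constants on Enriques surfaces}, Proc. Amer. Math. Soc. \textbf{152}
(2024).

\bibitem[Go]{Go} A.~Gournay, \emph{A Runge approximation theorem for
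pseudo-holomorphic maps}, Geom. Funct. Anal. \textbf{22} (2012), 311--351.

\bibitem[Ho]{Ho} J.~Hornbostel, \emph{A few computations about the real cycle
class map in low dimensions}, arXiv:2405.14348.

\bibitem[Hu]{Hu} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge
University Press, 2016.

\bibitem[IM]{IM} I.~Itenberg and G.~Mikhalkin, \emph{Area in real K3-surfaces},
arXiv:2001.06871.

\bibitem[KM]{KM} J.~Koll\'ar and F.~Mangolte, \emph{Approximating curves on
real rational surfaces}, J. Algebraic Geom. \textbf{25} (2016), 549--570.

\bibitem[MvH]{MvH} F.~Mangolte and J.~van Hamel, \emph{Algebraic cycles and
topology of real Enriques surfaces}, Compositio Math. \textbf{110} (1998),
215--237.

\bibitem[Mc]{Mc} R.~C.~McLean, \emph{Deformations of calibrated submanifolds},
Comm. Anal. Geom. \textbf{6} (1998), 705--747.

\bibitem[Ni]{Ni} K.~Nishiyama, \emph{The Jacobian fibrations on some K3
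surfaces and their Mordell--Weil groups}, Japan. J. Math. \textbf{22} (1996),
293--347.

\bibitem[SI]{SI} T.~Shioda and H.~Inose, \emph{On singular K3 surfaces},
Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 119--136.

\bibitem[Wu]{Wu} P.~Wu, \emph{Approximation of sections over real curves},
arXiv:2611.41331.

\end{thebibliography}

\end{document}
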